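\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\MR}{\textit{MR}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\renewcommand{\mid}{\,\vert\,}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Short Proof of Maximal Regularity for Non-Autonomous Second Order Cauchy Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
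\maketitle

\begin{abstract}
We give a short proof of the theorems of Dier and Ouhabaz on maximal regularity, in $V'$ and in $H$, for
\[
\ddot u(t)+\B(t)\dot u(t)+\A(t)u(t)=f(t),\qquad u(0)=u_0,\quad \dot u(0)=u_1,
\]
where $\A(t)$ and $\B(t)$ come from sesquilinear forms with a common domain $V\subset H$. The one device is the exponential mean $y$ of a function $v$, given by $\eps\dot y+y=v$. It reduces existence in $V'$ to the Lax--Milgram lemma, and regularity in $H$ to a single differential inequality. No theorem on first order Cauchy problems is used. The undamped equation is included as a limiting case.
\end{abstract}

\section{Introduction}

This note returns to the paper \cite{DO} of Dier and Ouhabaz. Let $V$ and $H$ be Hilbert spaces with $V$ densely and continuously embedded in $H$, and let $\A(t),\B(t)\colon V\to V'$ be the operators of two time-dependent forms $\fra$ and $\frb$ on $V$. The object of study is the damped wave equation
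\begin{equation}\label{P}
\left\{
\begin{aligned}
&\ddot u(t)+\B(t)\dot u(t)+\A(t)u(t)=f(t)\quad\text{for a.e.\ }t\in(0,T),\\
&u(0)=u_0,\quad \dot u(0)=u_1.
\end{aligned}
\right.
\end{equation}
The main result of \cite{DO} has two parts. For measurable forms, \eqref{P} has maximal regularity in $V'$ \cite[Theorem 3.1]{DO}. If the forms are symmetric and piecewise Lipschitz up to lower order terms, it has maximal regularity in $H$ \cite[Theorem 4.1]{DO}. A third, classical theorem \cite[Theorem 5.1]{DO} treats $\B=0$. We prove all three in full and keep their numbers.

The result in $V'$ originates with Lions \cite[p.~151]{Lio61}, whose forms are regular in time. Dautray and Lions \cite[p.~667]{DL} obtained a version for measurable forms by Galerkin approximation. Batty, Chill and Srivastava \cite{BCS} derived the case $u_0=u_1=0$ from maximal regularity of the first order problem. Dier and Ouhabaz apply Lions' representation theorem once for each result, each time with a new form on a new pair of spaces. In $V'$ they solve on short intervals, glue, and invoke the closed graph theorem. In $H$ they construct the solution again, by means of weighted integration by parts formulae with two large parameters. Regularity in $H$ has since been studied under weaker conditions in time, see \cite{Ach}; the preprint \cite{HAL} reaches piecewise $H^{1/2}$ dependence and allows non-coercive $\A(t)$. Such conditions in time are not our subject.

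Our proof rests on one observation. If $\eps\dot y+y=v$ and $\frc$ is a non-negative symmetric form, then
\begin{equation}\label{sign}
\Re\frc(v,\dot y)=\Re\frc(y,\dot y)+\eps\,\frc(\dot y,\dot y)\ge\Re\frc(y,\dot y).
\end{equation}
So the error made in replacing $v$ by $y$ has a sign and never has to be estimated. With $\frc$ the scalar product of $H$, this gives the solution in $V'$, on the whole interval at once. With $\frc$ the principal part of $\frb$, it shows that this same solution is regular in $H$. The second step needs no new existence proof, no weight and no Gronwall argument. In neither step are there spaces of test functions, finite-dimensional approximations or approximations of the data. Nor do we rely on first order maximal regularity, as found in \cite{Lio61,ADLO,Die}.

The ingredients have a history. The passage to a first order problem for the velocity is the point of view of \cite{BCS}. Replacing the time derivative by a bounded accretive operator is a classical method for monotone equations, see \cite{BB} and \cite[Chap.~2]{Lio69}. The exponential mean appears in the work of Brezis \cite{Bre} and Landes \cite{Lan}. Closest to our Section~\ref{secH} is its use to show that variational solutions of first order problems have a time derivative in $L^2$, see \cite{BDM,BCP}. What we add is the arrangement of these ideas into a direct proof for \eqref{P}, in particular the use of the energy \eqref{Phi}. The arguments for the undamped equation are the classical ones and are given for completeness.

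\section{Preliminaries}

The spaces $V$ and $H$ are separable, over $\mathbb K=\mathbb R$ or $\mathbb C$. We write $V'$ for the antidual of $V$ and $\langle.,.\rangle$ for the duality, so that $V\hookrightarrow H\hookrightarrow V'$. For a Hilbert space $E$ we abbreviate $L^2(0,T;E)$ and $H^k(0,T;E)$ to $L^2(E)$ and $H^k(E)$.

By a \emph{form} we mean a map $\frc\colon[0,T]\times V\times V\to\mathbb K$, measurable in the first variable and sesquilinear in the others, with $\abs{\frc(t,x,y)}\le M\norm x_V\norm y_V$ for some $M>0$. Its operator, given by $\langle\Cc(t)x,y\rangle=\frc(t,x,y)$, maps $L^2(V)$ into $L^2(V')$ with norm at most $M$. The form is \emph{symmetric} if $\frc(t,x,y)=\overline{\frc(t,y,x)}$. It is \emph{quasi-coercive}, respectively \emph{Lipschitz}, if
\begin{gather*}
\Re\frc(t,x,x)+\omega\norm x_H^2\ge\alpha\norm x_V^2,\\
\text{respectively}\quad\abs{\frc(t,x,y)-\frc(s,x,y)}\le\dot M\abs{t-s}\norm x_V\norm y_V,
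\end{gather*}
with constants $\alpha>0$ and $\omega,\dot M\ge0$.

We use the Lax--Milgram lemma, weak compactness in Hilbert spaces, and the usual energy identity \cite[p.~106]{Sho}. The latter says that every $v\in W:=L^2(V)\cap H^1(V')$ has a representative in $C([0,T];H)$, for which $\norm v_H^2$ is absolutely continuous and
\begin{equation}\label{energy}
\tfrac{\d}{\d t}\norm v_H^2=2\Re\langle\dot v,v\rangle\quad\text{a.e.}
\end{equation}
The product rule is needed only as an inequality.

\begin{lemma}\label{product}
Let $\frc$ be a Lipschitz form and $x,y\in H^1(V)$. Then $\Cc x\in H^1(V')$, the function $\frc(.,x,y)$ is absolutely continuous, and almost everywhere
\begin{gather*}
\norm{\tfrac{\d}{\d t}(\Cc x)-\Cc\dot x}_{V'}\le\dot M\norm x_V,\\
\abs{\tfrac{\d}{\d t}\frc(t,x,y)-\frc(t,\dot x,y)-\frc(t,x,\dot y)}\le\dot M\norm x_V\norm y_V.
\end{gather*}
\end{lemma}
\begin{proof}
The identity
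\[
\Cc(s)x(s)-\Cc(t)x(t)=\Cc(t)\big(x(s)-x(t)\big)+\big(\Cc(s)-\Cc(t)\big)x(s)
\]
shows that $\Cc x$ is absolutely continuous. As $V'$ is a Hilbert space, $\Cc x$ is then differentiable a.e.\ and is the integral of its derivative. Dividing by $s-t$ and letting $s\to t$ gives the first inequality. The second follows by differentiating $\langle\Cc x,y\rangle$.
\end{proof}

Finally, let $\eps>0$, $v\in L^2(E)$ and $x\in E$. The \emph{mean of $v$ starting at $x$} is the solution $y\in H^1(E)$ of $\eps\dot y+y=v$, $y(0)=x$. Explicitly,
\begin{equation}\label{mean}
y=e^{-t/\eps}x+J_\eps v,\qquad (J_\eps v)(t):=\frac1\eps\int_0^te^{-(t-s)/\eps}v(s)\,\d s.
\end{equation}
The operator $J_\eps$ is a contraction on $L^2(E)$, being a convolution with a kernel of $L^1$-norm at most $1$.

\section{The Damped Wave Equation in $V'$}

We equip $\MR(V,V,V'):=H^1(V)\cap H^2(V')$ with the norm $\norm u_{H^1(V)}+\norm{\ddot u}_{L^2(V')}$.

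\begin{theorem}\label{thmV}
Let $\fra$ and $\frb$ be forms, with $\frb$ quasi-coercive. For all $u_0\in V$, $u_1\in H$ and $f\in L^2(V')$, problem \eqref{P} has exactly one solution $u\in\MR(V,V,V')$. It satisfies
\begin{equation}\label{estV}
\norm u_{\MR(V,V,V')}\le C\big[\norm{u_0}_V+\norm{u_1}_H+\norm f_{L^2(V')}\big],
\end{equation}
where $C$ depends only on $M$, $\alpha$, $\omega$ and $T$.
\end{theorem}

In \cite{DO} the form $\fra$ is also quasi-coercive, and the statement about $C$ is made for small $T$ \cite[Proposition 3.3]{DO}.

\begin{proof}
Fix $\lambda:=\max\{\omega,2M/\alpha\}$. The substitution $v=e^{-\lambda t}\dot u$ is a bijection from $\{u\in\MR(V,V,V'):u(0)=u_0\}$ onto $W$, and $e^{-\lambda t}u=e^{-\lambda t}u_0+\lambda^{-1}J_{1/\lambda}v$. It turns \eqref{P} into
\begin{equation}\label{first}
\dot v+Nv=g,\qquad v(0)=u_1,
\end{equation}
where $N:=\lambda+\B+\lambda^{-1}\A J_{1/\lambda}$ and $g:=e^{-\lambda t}(f-\A u_0)$. The operator $N\colon L^2(V)\to L^2(V')$ is bounded, and
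\begin{equation}\label{coer}
2\Re\int_0^T\langle Nv,v\rangle\,\d t\ge2\Big(\alpha-\frac M\lambda\Big)\norm v_{L^2(V)}^2\ge\alpha\norm v_{L^2(V)}^2 .
\end{equation}

\emph{Uniqueness and estimate.} Pairing \eqref{first} with $2v$ and using \eqref{energy} and \eqref{coer}, we get
\begin{equation}\label{apriori}
\alpha\norm v_{L^2(V)}^2\le\norm{u_1}_H^2+2\norm g_{L^2(V')}\norm v_{L^2(V)}.
\end{equation}
This gives uniqueness and bounds $\dot u=e^{\lambda t}v$ in $L^2(V)$. Since $u=u_0+\int_0^t\dot u\,\d s$ and $\ddot u=f-\B\dot u-\A u$, estimate \eqref{estV} follows.

\emph{Existence.} As $J_\eps$ is a contraction on $L^2(H)$, the bounded operator $\eps^{-1}(I-J_\eps)+N$ also satisfies \eqref{coer}. By the Lax--Milgram lemma there is $v_\eps\in L^2(V)$ with
\[
\eps^{-1}(v_\eps-J_\eps v_\eps)+Nv_\eps=g+\eps^{-1}e^{-t/\eps}u_1 .
\]
In terms of the mean $y_\eps\in H^1(H)$ of $v_\eps$ starting at $u_1$, this reads $\dot y_\eps+Nv_\eps=g$. By \eqref{sign},
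\[
2\Re\int_0^T(\dot y_\eps\mid v_\eps)_H\,\d t\ge2\Re\int_0^T(\dot y_\eps\mid y_\eps)_H\,\d t\ge-\norm{u_1}_H^2 ,
\]
so $v_\eps$ satisfies \eqref{apriori} too. Hence $v_\eps\rightharpoonup v$ in $L^2(V)$ along a sequence $\eps\to0$. In $L^2(V')$ we then have $\dot y_\eps\rightharpoonup g-Nv$ and $y_\eps=v_\eps-\eps\dot y_\eps\rightharpoonup v$. Thus $y_\eps\rightharpoonup v$ in $H^1(V')$. As $y_\eps(0)=u_1$ for all $\eps$, the limit $v\in W$ solves \eqref{first}.
\end{proof}

\section{The Damped Wave Equation in $H$}\label{secH}

Now let $\fra=\fra_1+\fra_2$ and $\frb=\frb_1+\frb_2$, where the four forms satisfy the following conditions.
\begin{enumerate}
\item[a)] $\frb_1$ is symmetric and $\frb_1(t,x,x)\ge\alpha\norm x_V^2$ with $\alpha>0$.
\item[b)] $\fra_1$ and $\frb_1$ are Lipschitz on each interval $(\tau_{i-1},\tau_i)$ of a partition $0=\tau_0<\dots<\tau_n=T$.
\item[c)] $\abs{\fra_2(t,x,y)}$ and $\abs{\frb_2(t,x,y)}$ are at most $M\norm x_V\norm y_H$.
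\end{enumerate}
Put $\MR(V,V,H):=H^1(V)\cap H^2(H)$.

\begin{theorem}\label{thmH}
Assume {\rm a)--c)}. For all $u_0,u_1\in V$ and $f\in L^2(H)$, problem \eqref{P} has exactly one solution $u\in\MR(V,V,H)$. It satisfies $\dot u(t)\in V$ for every $t\in[0,T]$.
\end{theorem}

This contains \cite[Theorem 4.1]{DO}, where $\fra_1$ is also required to satisfy a).

\begin{proof}
By a), c) and Young's inequality, $\frb$ is quasi-coercive. Let $u$ be the unique solution from Theorem~\ref{thmV} and put $v:=\dot u\in W$. We have to show that $v\in H^1(H)$ and that $v(t)\in V$ for every $t$. By c), $\A_2$ and $\B_2$ map $L^2(V)$ into $L^2(H)$, so
\[
\dot v+\B_1v+\A_1u=g,\qquad g:=f-\B_2v-\A_2u\in L^2(H).
\]

\emph{1. Lipschitz forms.} Suppose that $\fra_1$ and $\frb_1$ are Lipschitz on $[0,T]$. Let $y=y_\eps\in H^1(V)$ be the mean of $v$ starting at $u_1\in V$. By \eqref{mean} it is bounded in $L^2(V)$, uniformly in $\eps$. Its derivative $\dot y=(v-y)/\eps$ belongs to $W$ and vanishes at $0$. Inserting $v=y+\eps\dot y$ into the equation gives
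\begin{equation}\label{eqy}
\eps\ddot y+\B_1y+\A_1u=g-\dot y-\eps\B_1\dot y .
\end{equation}
Consider the energy
\begin{equation}\label{Phi}
\Phi:=\eps\norm{\dot y}_H^2+\frb_1(t,y,y)+2\Re\fra_1(t,u,y).
\end{equation}
It is absolutely continuous by \eqref{energy} and Lemma~\ref{product}. With
\[
r:=\big(\dot M\norm y_V+2\dot M\norm u_V+2M\norm v_V\big)\norm y_V,
\]
these two results and \eqref{eqy} yield
\begin{align*}
\dot\Phi&\le2\Re\langle\eps\ddot y+\B_1y+\A_1u,\dot y\rangle+r\\
&=2\Re(g\mid\dot y)_H-2\norm{\dot y}_H^2-2\eps\,\frb_1(t,\dot y,\dot y)+r
\ \le\ \norm g_H^2-\norm{\dot y}_H^2+r .
\end{align*}
Here $r$ is bounded in $L^1(0,T)$ uniformly in $\eps$, and $\Phi(0)=\frb_1(0,u_1,u_1)+2\Re\fra_1(0,u_0,u_1)$ does not depend on $\eps$. Also $2\abs{\fra_1(t,u,y)}\le\frac\alpha2\norm y_V^2+\frac{2M^2}\alpha\norm u_V^2$, and $u\in C([0,T];V)$. Integrating, we find a constant $K$, independent of $\eps$, such that
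\[
\eps\norm{\dot y(t)}_H^2+\frac\alpha2\norm{y(t)}_V^2+\int_0^t\norm{\dot y}_H^2\,\d s\le K\qquad(t\in[0,T]).
\]
The first term gives $\norm{v(t)-y_\eps(t)}_H^2\le\eps K$, so $y_\eps\to v$ in $C([0,T];H)$ as $\eps\to0$. The other two bound $y_\eps(t)$ in $V$ and $y_\eps$ in $H^1(H)$. By weak compactness, $v(t)\in V$ for every $t$ and $v\in H^1(H)$.

\emph{2. Piecewise Lipschitz forms.} The restrictions of $\fra_1$ and $\frb_1$ to $(\tau_{i-1},\tau_i)$ extend to Lipschitz forms on $[\tau_{i-1},\tau_i]$. Step~1 applies to $u$ on this interval once $v(\tau_{i-1})\in V$, and then it gives $v(\tau_i)\in V$. So it applies on every interval. Since $v\in C([0,T];H)$, we conclude that $v\in H^1(H)$.
\end{proof}

\begin{remark}
The introduction of \cite{DO} announces this result with $u_1\in H$. The theorem itself is stated and proved there with $u_1\in V$, as its conclusion at $t=0$ requires.
\end{remark}

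\section{The Undamped Wave Equation}

The solution space is now the Hilbert space $\MR(V,H,V'):=L^2(V)\cap H^1(H)\cap H^2(V')$.

\begin{theorem}\label{thmW}
Let $\fra$ be a symmetric, quasi-coercive Lipschitz form and let $\frb=0$. For all $u_0\in V$, $u_1\in H$ and $f\in L^2(H)$, problem \eqref{P} has exactly one solution $u\in\MR(V,H,V')$. It satisfies $u(t)\in V$ for every $t\in[0,T]$.
\end{theorem}

The result is due to Lions \cite[p.~150]{Lio61} and Dautray--Lions \cite[p.~666]{DL}. We deduce existence from Theorem~\ref{thmV} by vanishing damping and prove uniqueness by integrating in time. Both methods can be found in \cite[Chap.~3]{LM}.

\begin{proof}
\emph{Existence.} Let $R\colon V\to V'$ be the Riesz isometry and let $u_\eps$ be the solution from Theorem~\ref{thmV} with $\B=\eps R$, $0<\eps\le1$. By \eqref{energy} and Lemma~\ref{product}, the energy
\[
E:=\norm{\dot u_\eps}_H^2+\fra(t,u_\eps,u_\eps)+\omega\norm{u_\eps}_H^2\ge\norm{\dot u_\eps}_H^2+\alpha\norm{u_\eps}_V^2
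\]
satisfies
\[
\dot E+2\eps\norm{\dot u_\eps}_V^2\le2\Re(f+\omega u_\eps\mid\dot u_\eps)_H+\dot M\norm{u_\eps}_V^2\le\norm f_H^2+cE .
\]
Neither $c$ nor $E(0)$ depends on $\eps$. By Gronwall's lemma, $\sup E$ and $\eps\norm{\dot u_\eps}_{L^2(V)}^2$ are bounded. Hence $\ddot u_\eps+\A u_\eps=f-\eps R\dot u_\eps\to f$ in $L^2(V')$, and $u_\eps$ is bounded in $\MR(V,H,V')$. A weak limit $u$ along a sequence $\eps\to0$ solves the problem. For every $t$, the vectors $u_\eps(t)$ are bounded in $V$ and tend to $u(t)$ weakly in $H$, so $u(t)\in V$.

\emph{Uniqueness.} Let $u$ be a solution with zero data. Put $U:=\int_0^tu\,\d s\in H^1(V)$ and $h:=\dot u+\A U$. By Lemma~\ref{product} and the equation, $h\in H^1(V')$, $h(0)=0$ and $\norm{\dot h}_{V'}\le\dot M\norm U_V$. Therefore
\begin{multline*}
\tfrac{\d}{\d t}\big[\norm u_H^2+\fra(t,U,U)-2\Re\langle h,U\rangle\big]\\
\le2\Re\langle\dot u+\A U-h,u\rangle+3\dot M\norm U_V^2=3\dot M\norm U_V^2 .
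\end{multline*}
We integrate and use quasi-coercivity and the inequalities of Young and Cauchy--Schwarz:
\begin{align*}
\norm{u(t)}_H^2+\frac\alpha2\norm{U(t)}_V^2
&\le\omega\norm{U(t)}_H^2+\frac2\alpha\norm{h(t)}_{V'}^2+3\dot M\int_0^t\norm U_V^2\,\d s\\
&\le\omega T\int_0^t\norm u_H^2\,\d s+\Big(\frac{2\dot M^2T}\alpha+3\dot M\Big)\int_0^t\norm U_V^2\,\d s .
\end{align*}
Gronwall's lemma gives $u=0$.
\end{proof}

\end{document}
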